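# Benjamin-Ono (Boussinesq) equation: Exact heights of symmetric rogue waves and rogue waves of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we follow the symmetric rogue waves of $u_{tt}+\beta(u^2)_{xx}+\gamma u_{xxxx}=0$ through all orders $n$ and pass to the limit $n\to\infty$. The central height is obtained in closed form for every $n$, from a product of Legendre functions. After rescaling, the waves of odd and of even order converge at the rate $n^{-2}$ to two different solutions, which are smooth on the whole plane. These rogue waves of infinite order are given by Fredholm determinants built from Airy functions, and their profiles at time zero obey an explicit ordinary differential equation. They decay in the mean, and no polynomial or finite-wave test function can produce them.

## 1 Introduction

Integrable models of water waves carry several kinds of localized structures, such as solitons, breathers and rogue waves. Rogue waves are localized in both space and time. They usually come as a sequence of rational solutions of increasing order, whose formulas soon become too long to read.

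It is therefore natural to ask what remains when the order is large. For the nonlinear Schrödinger (NLS) equation, the sequence starts with the Peregrine breather [1], and its $n$th symmetric member rises to $2n+1$ times the background. Bilman, Ling and Miller [2] proved that these waves have a rescaled limit, the rogue wave of infinite order. That solution had also appeared in work of Suleimanov [3], and it is studied further in [4,5].

Here we consider
$$u_{tt}+2\beta u_x^2+2\beta uu_{xx}+\gamma u_{xxxx}=0. \tag{1}$$
Singh, Sakkaravarthi, Murugesan and Sakthivel [6] call this the Benjamin-Ono equation and construct its rogue waves of orders one and two on a background $u_0$. It is a form of the Boussinesq equation, for which more is known. Symmetric waves of low order were computed in [7,8], and families of arbitrary order were constructed in [9,10]. Yang and Yang [10] located the symmetric members order by order and tabulated their heights up to order six. Large-parameter patterns at fixed order are described in [11]. Liu, Wei and Yang [12] proved that algebraically decaying solutions come from polynomials of degree $n(n+1)$, and that the even polynomial is unique for $n\le24$. To our knowledge, neither a height formula for all $n$ nor a large-order limit has been given.

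We assume $u_0\beta>0$ and $\gamma<0$. (For $\gamma>0$ the first-order test function of [6] vanishes on an ellipse.) The substitution
$$u(x,t)=-2u_0\,w\big(\kappa x,\ \kappa\sqrt{2u_0\beta}\;t\big),\qquad \kappa^2=-\frac{2u_0\beta}{3\gamma}, \tag{2}$$
turns (1) into
$$w_{tt}=(w^2)_{xx}+\tfrac13w_{xxxx}, \tag{3}$$
with background $-\frac12$. With $w=2\phi_{xx}$ and $\phi=\ln\tau$, its bilinear form is
$$(3D_t^2-D_x^4)\,\tau\cdot\tau=0,\quad\text{that is,}\quad \phi_{tt}=2\phi_{xx}^2+\tfrac13\phi_{xxxx}, \tag{4}$$
where $D$ is the Hirota operator.

Let $w_n$ be the symmetric wave of order $n$ constructed below, let $u_n$ be the corresponding solution of (1), and put $N=n+\frac12$. Our aim is to prove the height formula
$$\frac{u_n(0,0)}{u_0}=-2w_n(0,0)=\prod_{\substack{1\le j\le n\\ j\equiv n\ (\mathrm{mod}\ 2)}}\frac{6j+1}{6j-7} \tag{5}$$
and the limit
$$N^{-2/3}\,w_n\big(N^{-1/3}X,\,N^{-2/3}T\big)=W_\pm(X,T)+O(N^{-2}), \tag{6}$$
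where $W_\pm$ are global smooth solutions of (3). Throughout, the upper sign refers to odd $n$ and the lower sign to even $n$.

The idea of such a limit is taken from [2]. Our tools are the Grassmannian of Segal and Wilson [13] and an invariance operator of the kind introduced by Kac and Schwarz [14].

Section 2 treats finite order. Section 3 establishes the limit and its properties, and the last section concludes.

## 2 Rogue Waves of Arbitrary Order

In this section, we construct the symmetric wave of each order $n\ge1$ and then determine its height and its profile at $t=0$.

### 2.1 Symmetric rogue wave solution of order $n$

Put
$$\lambda=p^3-\tfrac34p,\qquad z=(p-\tfrac12)\sqrt{p+1},\qquad \xi=px+ip^2t. \tag{7}$$
Then $z^2=\lambda+\frac14$, and $z$ is a local coordinate at $p=\frac12$. For $1\le j\le n$, define the functionals
$$\ell_jh=\partial_z^{2j-1}(gh)\big|_{z=0},\qquad g=(p+\tfrac12)^{n-1/2}(p+1)^{n/2+1/4}. \tag{8}$$
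With $\chi_j=\ell_je^{\xi}$, we set
$$M_{jl}=\int_{-\infty}^x\chi_j\overline{\chi_l}\,dx,\qquad F_n=c_n\,e^{-nx}\det M . \tag{9}$$
Up to a reflection of $(x,t)$ and a change of basis, this is the Gram determinant of [10, Theorem 1], whose free constants are the Taylor coefficients of the weight $g$. That theorem gives $(D_x^4-3D_x^2-3D_t^2)F_n\cdot F_n=0$ for every weight. What is new here is the choice (8).

The $\chi_j$ are linearly independent, so $M$ is positive definite for real $x,t$. Write $\chi_j=e^{x/2+it/4}P_j$, where the polynomial $P_j$ has leading part proportional to $(x+it)^{2j-1}$. Then
$$e^{-x}M_{jl}=\sum_{m\ge0}(E_mP_j)\overline{(E_mP_l)},\qquad E_m=\partial_x^m(1+\partial_x)^{-m-1}.$$
As in [15], the Cauchy–Binet formula shows that the leading part of $F_n$ comes from the Wronskian of the odd powers of $x+it$. We choose $c_n>0$ so that this leading part is $(x^2+t^2)^{n(n+1)/2}$. Hence
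$$\tau_n=e^{-x^2/8+t^2/16}\frac{F_n(x,t)}{F_n(0,0)},\qquad w_n=2(\ln\tau_n)_{xx} \tag{10}$$
give a positive solution of (4) and a rogue wave on the background $-\frac12$.

To see the symmetry, let $\mathcal E$ be the space of germs at $p=\frac12$ of the form
$$\Big(\frac{dz}{dp}\Big)^{1/2}\sum_{m\in J}e_mz^m,\qquad J=\{-n,-n+2,\dots,n-2\}\cup\{m\ge n\}.$$
We have $m\in J$ exactly when $-1-m\notin J$. So $\mathcal E$ is its own annihilator for the pairing $\operatorname{Res}_{1/2}fh\,dp$. We call a meromorphic function $f$ on $\mathbb C$ *admissible* if it has no poles other than $\pm\frac12$ and both $f(p)$ and $f(-p)$ belong to $\mathcal E$.

Put $\rho=(p+\frac12)^n(p-\frac12)^{-n}$. The weight (8) was chosen so that
$$\rho/g=\sqrt{2/3}\;z^{-n}(dz/dp)^{1/2}.$$
Therefore $f=\rho h$ lies in $\mathcal E$ exactly when $h$ is holomorphic at $\frac12$ and all $\ell_jh$ vanish. Next, use $\rho(-p)=1/\rho(p)$ and the annihilator property. They show that $f(-p)\in\mathcal E$ exactly when the principal part of $h$ at $-\frac12$ is a combination of the functions $\ell_l^{(q)}(p+q)^{-1}$, where $\ell_l^{(q)}$ acts on $q$. These are also the principal parts of
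$$\Omega_l(p)=e^{\xi}\,\ell_l^{(q)}\,\frac{e^{qx-iq^2t}}{p+q},\qquad\text{and}\qquad \ell_j\Omega_l=M_{jl}.$$

Since $M$ is invertible, we obtain the following *uniqueness property*. For real $x,t$, an admissible function of the form $e^\xi\times$(rational function vanishing at infinity) is zero. The only one whose rational factor tends to $1$ is
$$\psi=\rho\Big(e^\xi-\sum_{j,l}\Omega_l\,(M^{-1})_{lj}\,\chi_j\Big). \tag{11}$$

By the rank-one determinant identity,
$$\psi e^{-\xi}=\rho\,\det\big(M_{jl}-\chi_j\Omega_le^{-\xi}\big)/\det M .$$
The entry $M_{jl}$ is obtained by applying $\ell_j^{(q_1)}\ell_l^{(q_2)}$ to $e^{(q_1+q_2)x+i(q_1^2-q_2^2)t}/(q_1+q_2)$. The subtraction multiplies this kernel by $(p-q_1)/(p+q_2)$. Expanding at $p=\infty$, we get
$$\psi e^{-\xi}=\frac{F_n\big(x-\frac1p,\;t+\frac{i}{2p^2}\big)}{F_n(x,t)}+O(p^{-3}). \tag{12}$$

Uniqueness gives $\psi(-x,t,-p)=\psi(x,t,p)=\overline{\psi(x,-t,\bar p)}$. By (12), $(\ln F_n)_x$ is odd in $x$ and even in $t$. As $F_n$ is monic in $x$, **the polynomial $F_n$ is even in both $x$ and $t$.** By the uniqueness theorem of [12] quoted above, these are the symmetric waves of [6,7,8,10] at all the orders computed there. For example, $F_1=x^2+t^2+1$.

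From now on we use the parameter $k=\lambda^{1/3}$, so that $p=k+\frac1{4k}+O(k^{-5})$. A function $f(p)$ is represented by $f(p(k))\,p'(k)^{1/2}$. Let $\Psi$ represent $e^{-it/2}\psi$. Then (12) becomes
$$\Psi=e^{kx+ik^2t}\left[\frac{\tau_n\big(x-\frac1k,\;t+\frac{i}{2k^2}\big)}{\tau_n(x,t)}+O(k^{-3})\right]. \tag{13}$$

### 2.2 Height at the centre

Put $\varepsilon=\frac1{16}$ and consider the vector field
$$3(\lambda^2-\varepsilon)\partial_\lambda=(p^2-\tfrac14)(p^2-1)\partial_p=\tfrac32z(z^2-\tfrac12)\partial_z .$$
Let $\mathcal D$ be its action on the half-density $f\,(dp)^{1/2}$. In any coordinate in which the field is $h\partial$, this action is $h\partial+\frac12h'$. The expression in $p$ is polynomial and changes sign under $p\to-p$. The expression in $z$ sends $z^m$ to a combination of $z^m$ and $z^{m+2}$. Thus $\mathcal D$ preserves admissibility, and so does multiplication by $\lambda$. In the variable $k$,
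$$\mathcal Dk^j=(j+2)k^{j+3}-\varepsilon(j-1)k^{j-3}. \tag{14}$$

Let $\mathcal W$ be the space of admissible rational functions. It contains $\Psi,\Psi_x,\Psi_{xx}$ at $x=t=0$, and by uniqueness it has no nonzero element that is $O(k^{-1})$. So it is a free $\mathbb C[\lambda]$-module with a unique basis $f_j=k^j+O(k^{-1})$, $j=0,1,2$. The symmetry $k\to-k$ gives
$$f_0=1+ak^{-2}+\cdots,\quad f_1=k+d_1k^{-1}+d_3k^{-3}+\cdots,\quad f_2=k^2+bk^{-2}+\cdots, \tag{15}$$
where $a=\frac14w_n(0,0)$ by (13).

A product of two elements of $\mathcal W$ has no residue at $\pm\frac12$, hence none at infinity. Applied to $f_0f_1$ and $f_1f_2$, this gives $d_1=-a$ and $d_3=-b$. We now expand $\mathcal Df_j$ in the basis by comparing nonnegative powers of $k$ in (14). For $y=k^{-1}(f_0,f_1,f_2)^T$, the result is
$$3(\lambda^2-\varepsilon)\frac{dy}{d\lambda}=B(\lambda)\,y,\qquad B(\lambda)=\begin{pmatrix}-\lambda&-2a&0\\4b&0&2a\\0&-4b&\lambda\end{pmatrix}. \tag{16}$$
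The eigenvalues of $B$ are $0$ and $\pm(\lambda^2-16ab)^{1/2}$.

Each component of $y$ is an admissible rational function of $p$ times $(dp/d\lambda)^{1/2}$. So (16) holds on every branch $p(\lambda)$. The points $p=\frac12$ and $p=1$ will fix $a$ and $b$.

By Hermite interpolation, some element of $\mathcal W$ has a pole of order exactly $n$ at $p=\frac12$. Hence so does some basis element, and $y$ behaves there like a nonzero vector times $(\lambda+\frac14)^{-N/2}$. By (16), $3N/4$ is then an eigenvalue of $B(-\frac14)$, which means
$$ab=\frac{1-9N^2}{256}. \tag{17}$$

The solutions of (16) are spanned by the vectors $\big(\eta_1\eta_2,\ \frac12(\eta_1\theta_2+\eta_2\theta_1),\ -\frac12\theta_1\theta_2\big)$, where both pairs $(\eta_i,\theta_i)$ solve
$$3(\lambda^2-\varepsilon)\eta'=-\tfrac\lambda2\eta-a\theta,\qquad 3(\lambda^2-\varepsilon)\theta'=4b\eta+\tfrac\lambda2\theta. \tag{18}$$
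We eliminate $\theta$, use (17), and put $s=4\lambda$ and $\mu=N/2$. This gives
$$\big((s^2-1)\partial_s\big)^2\eta=\big[\mu^2-\tfrac5{36}(s^2-1)\big]\eta ,$$
which is Legendre's equation of degree $-\frac16$ and order $\mu$. These parameters belong to the octahedral case studied in [16].

On the branch $p>1$, the vector $y$ is holomorphic at $s=1$. The three products of the solutions $P^{\pm\mu}_{-1/6}$ have exponents $-\mu,0,\mu$ there, and $2\mu\notin\mathbb Z$. Consequently
$$f_0=\text{const}\cdot k\,P^{\mu}_{-1/6}(4k^3)\,P^{-\mu}_{-1/6}(4k^3). \tag{19}$$
The classical expansion at infinity [17, §3.2] reads
$$k^{1/2}P^{\mu}_{-1/6}(4k^3)=\text{const}\cdot\Big[1+\frac{\Gamma(-\frac13)\,\Gamma(\frac56-\mu)}{4\,\Gamma(\frac13)\,\Gamma(\frac16-\mu)}\,k^{-2}+O(k^{-6})\Big].$$
So $a$ is the sum of the coefficients of $k^{-2}$ for $\mu$ and for $-\mu$. By the reflection formula, the first is the second multiplied by
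$$\frac{\sin\pi(\frac16-\mu)}{\sin\pi(\frac56-\mu)}=-(2\pm\sqrt3).$$
Thus **the central height of the wave of order $n$ is**
$$w_n(0,0)=3\,(1\pm\sqrt3)\,\frac{\Gamma(\frac23)}{\Gamma(\frac13)}\;\frac{\Gamma(\frac n2+\frac{13}{12})}{\Gamma(\frac n2+\frac5{12})}. \tag{20}$$

By the duplication and reflection formulas, the right-hand side equals $-\frac12$ at $n=0$ and at $n=-1$. Passing from $n-2$ to $n$ multiplies it by $(6n+1)/(6n-7)$. This proves (5).

The first five amplification factors $u_n(0,0)/u_0$ are
$$-7,\qquad \tfrac{13}5,\qquad -\tfrac{133}{11},\qquad \tfrac{65}{17},\qquad -\tfrac{4123}{253}.$$
The first two agree with the solutions of [6]. For $n=3$ and $n=5$ we get $w_n(0,0)+\frac12=6.545\ldots$ and $8.648\ldots$, which are the peak values tabulated in [10].

### 2.3 Equation for the profile

Set $t=0$, $v=\frac34w_n(x,0)$ and $V=\int_0^xv\,dx$. By the uniqueness property, every admissible function $e^\xi\times$(rational) is obtained from $\psi$ by a unique differential operator in $x$. Using (13) and (14), we find
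$$\lambda\Psi=L\Psi,\quad L=\partial^3+2v\partial+v';\qquad \mathcal D\Psi=Q\Psi,\quad Q=x\partial^4+2\partial^3+\cdots. \tag{21}$$
Since $[\mathcal D,\lambda]=3(\lambda^2-\varepsilon)$, these operators satisfy
$$[L,Q]=3(L^2-\varepsilon). \tag{22}$$

The operator $L$ is formally skew-adjoint, so the formal adjoint $Q^*$ satisfies (22) as well. Then $Q-Q^*$ is skew-adjoint, has order at most one, and commutes with $L$. It vanishes because $v$ is not constant. Hence $Q=\partial^2x\partial^2+\partial r_1\partial+r_0$. The symmetry $(x,k)\to(-x,-k)$ makes $r_1$ and $r_0$ odd.

Writing both sides of (22) as sums of terms $\partial^j(\cdot)\partial^j$ and comparing $j=2,1,0$, we get
$$\begin{aligned}
3r_1'&=8xv'+10v,\\
3r_0'&=6xv'''+19v''+12v^2-r_1'''-2r_1'v+4r_1v',\\
r_0'''+2vr_0'-(r_1v'')'&=xv^{(5)}+5v^{(4)}+3v'^2+6vv''-3\varepsilon .
\end{aligned} \tag{23}$$
The first two equations give
$$r_1=\tfrac83xv+\tfrac23V,\qquad r_0=\tfrac x9(10v''+8v^2)+\tfrac73v'+\tfrac89Vv.$$
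The third then shows that **the profile $w=w_n(x,0)$ satisfies**
$$\begin{aligned}
&x\big(w^{(5)}+9ww'''+18w'w''+18w^2w'\big)+\tfrac32\big(w'''+6ww'\big)\int_0^xw\,dx\\
&\qquad+6w^{(4)}+\tfrac{87}2ww''+\tfrac{135}4w'^2+18w^3+36\varepsilon=0 .
\end{aligned} \tag{24}$$
This equation does not contain $n$. In its coefficient of $x^{2j}$, the highest derivative $w^{(2j+4)}(0)$ has the factor $(2j+6)/(2j)!$. An even analytic solution is therefore determined by $w(0)$ and $w''(0)$.

To find $w''(0)$, we divide $Q$ by $L$ on the right. The remainder is
$$m\partial^2-\tfrac12m'\partial+\tfrac16m''+\tfrac43vm,\qquad m=\tfrac23(xv+V). \tag{25}$$
At $x=0$ we have $v=3a$ and $(\Psi,\Psi_x,\Psi_{xx})=(f_0,\,f_1,\,f_2-3af_0)$. We differentiate $\mathcal D\Psi=Q\Psi$ once at $x=0$ and discard multiples of $\lambda$. This gives
$$4bf_0+2af_2=2a(f_2-3af_0)+\tfrac49(v''+4v^2)f_0 .$$
Hence
$$\partial_x^2w_n(0,0)=12b-30a^2=-\frac{3(9N^2-1)}{16\,w_n(0,0)}-\frac{15}8\,w_n(0,0)^2 . \tag{26}$$
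For $n=1,2$ the values are $-24$ and $\frac{24}5$, as the explicit solutions require.

## 3 Rogue Waves of Infinite Order

We now let $n\to\infty$. We first prove that the tau functions converge, then show that their limits have no real zeros, and finally examine the limiting waves far from the origin.

### 3.1 Fredholm determinant solution

Since $\Gamma(\mu+\frac56)/\Gamma(\mu+\frac16)=\mu^{2/3}(1+O(\mu^{-2}))$, formula (20) gives $N^{-2/3}w_n(0,0)=A_\pm+O(N^{-2})$, where
$$A_\pm=\frac{3\,(1\pm\sqrt3)\,\Gamma(\frac23)}{2^{2/3}\,\Gamma(\frac13)},\qquad A_+\approx2.610,\quad A_-\approx-0.699 . \tag{27}$$
We put $X=N^{1/3}x$ and $T=N^{2/3}t$, and replace $f_j(k)$ by $N^{-j/3}f_j(N^{1/3}k)$. Equations (13), (16) and (22)–(25) keep their form. By (17) and (27), their parameters become
$$(a,b,\varepsilon)=\Big(\frac{A_\pm}4,\ -\frac9{64A_\pm},\ 0\Big)+O(N^{-2}). \tag{28}$$

Now let $(a,b,\varepsilon)$ be arbitrary. Write $(f_0,f_1,f_2)^T=R(\sigma)\,(1,k,k^2)^T$ with $\sigma=1/\lambda$, and put $\Theta=\operatorname{diag}(-1,0,1)$. System (16) with $f_j=k^j+O(k^{-1})$ becomes
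$$3\sigma R'=R\Theta-\frac{\Theta+\sigma B(0)}{1-\varepsilon\sigma^2}\,R,\qquad R(0)=I. \tag{29}$$
The singular point $\sigma=0$ is regular. It is also nonresonant, because $3j+\operatorname{ad}\Theta$ is invertible for $j\ge1$. So (29) has a unique solution holomorphic in $|\varepsilon\sigma^2|<1$. It depends holomorphically on the parameters, and $\det R=1$.

We use the following facts from [13, §§3, 5]. Split $L^2(|k|=\varrho)=H_+\oplus H_-$ into nonnegative and negative powers of $k$, with projections $\pi_\pm$. Let $G$ be the graph of a compact operator $K:H_+\to H_-$. Let $\mathsf a:H_+\to H_+$ and $\mathsf b:H_-\to H_+$ be the blocks of multiplication by $e^{-kX-ik^2T}$. Then $\mathsf b$ is of trace class, and
$$\tau(X,T)=\det\big(I+\mathsf a^{-1}\mathsf bK\big) \tag{30}$$
is entire with $\tau(0,0)=1$. Wherever $\tau\ne0$, the space $G$ contains exactly one function in $e^{kX+ik^2T}(1+H_-)$. That function has the expansion (13) with this $\tau$.

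Assume $|\varepsilon|<\varrho^6$, and take for $G$ the closure of $\sum_j\mathbb C[\lambda]f_j$. Identify $\sum_jh_j(\lambda)k^j$ with the row vector $h$. Then $G=H_+R$. Since $R$ and $R^{-1}$ are holomorphic on and outside the circle, $G$ is the graph of
$$Kh=\pi_-\big(\pi_+(hR^{-1})\,R\big).$$
This operator is compact and holomorphic in the parameters. Thus (30) is jointly holomorphic in $(X,T,a,b,\varepsilon)$.

For the parameters belonging to order $n$, all Taylor coefficients of $\Psi$ at $X=T=0$ lie in $\mathcal W$. Hence $\Psi\in G$ near the origin. The two coefficients displayed in (13) determine both first derivatives of $\ln\tau$. So (30) equals the rescaled $\tau_n$ near the origin, and therefore everywhere. From (28) we conclude that
$$\tau_n\big(N^{-1/3}X,N^{-2/3}T\big)=\tau_\pm(X,T)+O(N^{-2}) \tag{31}$$
uniformly on compact subsets of $\mathbb C^2$. Here $\tau_\pm$ is the determinant (30) at the limiting parameters. The argument works for each fixed $\varrho>0$, so $\tau_\pm$ does not depend on $\varrho$.

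The limiting data are explicit. Put $\eta=k^{-1/2}Y(\zeta)$ with $\zeta=(3/16)^{2/3}k^{-2}$. At the limiting parameters, (18) becomes Airy's equation $Y''=\zeta Y$. The limits of the $k^{-2}$ coefficients in Sec. 2.2 fix the two factors of (19), and we obtain
$$f_0=\frac{\mathrm{Ai}(\zeta)\,\big[\mathrm{Ai}(\zeta)\mp\mathrm{Bi}(\zeta)\big]}{(1\mp\sqrt3)\,\mathrm{Ai}(0)^2}. \tag{32}$$
The functions $f_1$ and $f_2$ follow from (16) by differentiation.

### 3.2 Absence of singularities

By (31), the function $\tau_\pm$ solves (4), is nonnegative on $\mathbb R^2$, and equals $1$ at the origin. A real zero would make the limiting wave singular. We show that no analytic function with these three properties has one.

Suppose that $\tau_\pm$ vanishes at a real point, and translate that point to the origin. Give $X$ weight $1$ and $T$ weight $2$. Let $P$ be the part of the Taylor series of lowest weight $d\ge1$. It is the limit of $\delta^{-d}\tau_\pm(\delta X,\delta^2T)$ as $\delta\downarrow0$. So $P\ge0$, and $P$ solves the bilinear equation.

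Write $P=T^jP_1$ with $P_1(X,0)\not\equiv0$. If $j\geq1$, the coefficient of $T^{2j-2}$ in the bilinear equation gives $jP_1(X,0)^2=0$, which is impossible. Hence $j=0$, and for $T>0$,
$$P=c\prod_{l=1}^d\big(X-x_l\sqrt T\big),\qquad c\ne0 .$$
Put $\phi=\ln P$. At a root of multiplicity $\nu$, the fourth-order pole in (4) gives $2\nu^2-2\nu=0$. So all roots are simple, and none is real because $P\ge0$.

At $T=1$ we have
$$\phi_{TT}=\frac14\sum_l\Big[\frac{x_l}{X-x_l}-\frac{x_l^2}{(X-x_l)^2}\Big].$$
Integrating (4) symmetrically over the real line now gives
$$-\frac\pi4\sum_l|\operatorname{Im}x_l|=2\int_{-\infty}^{\infty}\phi_{XX}^2\,dX .$$
The left-hand side is negative, which is a contradiction. Thus $\tau_\pm>0$ on $\mathbb R^2$.

We may therefore take logarithms in (31). **The functions $W_\pm=2(\ln\tau_\pm)_{XX}$ are real-analytic solutions of (3) on all of $\mathbb R^2$, even in $X$ and in $T$. The limit (6) holds uniformly on compact sets, together with all derivatives.**

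Passing to the limit in (24) and (26), we see that $W_\pm(X,0)$ is the unique even analytic solution of (24) with $\varepsilon=0$ and
$$W(0)=A_\pm,\qquad W''(0)=-\frac{3\,(9+10A_\pm^3)}{16A_\pm}. \tag{33}$$
Together with $W_T(X,0)=0$ and (3), this determines the whole Taylor series of $W_\pm$. In particular, $W_{TT}(0,0)=\frac{45}{64}-\frac7{32}A_\pm^3$. The two parities behave differently.

**Case 1: odd orders.** The height $A_+$ is positive, while $W_{XX}$ and $W_{TT}$ are negative at the origin. The wave $W_+$ has a strict local maximum there.

**Case 2: even orders.** Here $-\frac9{10}<A_-^3<0$, so both second derivatives are positive. The wave $W_-$ has a strict local minimum at the origin.

The crest and the trough are in the ratio $A_+/|A_-|=2+\sqrt3$. Through (2), both waves give smooth solutions of (1). Crest and trough are exchanged when $u_0>0$.

### 3.3 Decay and transcendence

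For $\varepsilon=0$, equation (29) and Gronwall's inequality give $\|R^{\pm1}\|\le Ce^{C|\sigma|}$. Take $\varrho\le1$ and put $S=\varrho^{-3}+\varrho|X|+\varrho^2|T|$. Then $\|K\|$ and $\|\mathsf a^{-1}\|$ are at most $e^{CS}$. Cauchy's estimate on the circle of radius $2\varrho$ bounds the $j$th singular value of $\mathsf b$ by $2^{-j}e^{CS}$. Hence
$$|\tau_\pm|\le\prod_j\big(1+2^{-j}e^{CS}\big)\le e^{C'S^2}.$$
The choice $\varrho=(1+|X|+|T|^{4/5})^{-1/4}$ gives
$$\ln|\tau_\pm(X,T)|\le C\big(1+|X|^{3/2}+|T|^{6/5}\big)\qquad\text{on }\mathbb C^2 . \tag{34}$$

For $\Lambda\ge1$, let $\Pi_\Lambda$ be the real box $|X|\le\Lambda$, $|T|\le\Lambda^{5/4}$. Put $\phi=\ln\tau_\pm$, and consider the entire functions
$$h(s)=\tau_\pm\big(s\Lambda\cos\vartheta,\ s\Lambda^{5/4}\sin\vartheta\big).$$
They satisfy $h(0)=1$, and $\ln|h|\le C\Lambda^{3/2}$ for $|s|\le10$. The Poisson–Jensen formula gives $\int_{-3}^3\big|\ln|h|\big|\,ds\le C\Lambda^{3/2}$. Integrating over $\vartheta$, we find that the mean of $|\phi|$ over $\Pi_{2\Lambda}$ is $O(\Lambda^{3/2})$.

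By (4), $W_\pm^2=2\phi_{TT}-\frac23\phi_{XXXX}$. We integrate this against a cutoff that equals $1$ on $\Pi_\Lambda$ and is supported in $\Pi_{2\Lambda}$. Moving the derivatives onto the cutoff produces a factor $\Lambda^{-5/2}$ or smaller. So **the limiting waves decay in the mean:**
$$\frac1{|\Pi_\Lambda|}\iint_{\Pi_\Lambda}W_\pm^2\,dX\,dT\le\frac C\Lambda . \tag{35}$$

We finally show that the exponent $\frac32$ in (34) is exact. In the limit, (22) reads $[L,Q]=3L^2$, so $Q$ maps $\ker L$ into itself. Let $\mathcal A(X)$ be its matrix on the Cauchy data at $X$. Then $\operatorname{tr}\mathcal A^2$ is independent of $X$. Evaluating it at $X=0$ from (25), we get
$$\operatorname{tr}\mathcal A(X)^2=-\tfrac{16}{27}\,v\,(2v''+5v^2)\big|_{X=0}=-32ab=\tfrac98 . \tag{36}$$

Assign the weights $-1$, $1$ and $j+2$ to $X$, $V=\frac32\phi'$ and $v^{(j)}=\frac32\phi^{(j+2)}$. By (25), the left-hand side of (36) is a polynomial of weight $6$ in these quantities. Its degree in the pair $(X,V)$ is at most two. The identity extends to complex $X$.

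Suppose that the entire function $\tau_\pm(X,0)$ has order below $\frac32$. Choose $\omega\in(1,\frac32)$ above that order, and choose $\alpha$ with $\frac14<\alpha<1-\frac\omega2$. The function is even, so Hadamard's theorem writes $\phi^{(j)}$ as a constant times $\sum_l(X-X_l)^{-j}$, with the zeros $X_l$ taken in opposite pairs.

There are $O(\Lambda^\omega)$ zeros with $|X_l|\le4\Lambda$. Delete the discs of radius $\Lambda^\alpha$ around them from the annulus $\Lambda\le|X|\le2\Lambda$. This removes an area $o(\Lambda^2)$. On the rest, the mean of $\sum|X-X_l|^{-j}$ over these zeros is $O(\Lambda^{\omega-1})$ for $j=1$, and $O(\Lambda^{\omega-2+(2-j)\alpha}\ln\Lambda)$ for $j\ge2$. The more distant zeros contribute $O(\Lambda^{\omega-j})$. Hence the annulus contains a point at which
$$\phi'=O(\Lambda^{1-2\alpha}),\qquad \phi^{(j)}=O(\Lambda^{-j\alpha})\quad(2\le j\le8).$$
At that point, a monomial of weight $6$ and of degree $e\le2$ in $(X,V)$ is $O(\Lambda^{e(1-\alpha)-6\alpha})=O(\Lambda^{2-8\alpha})$. This tends to zero, contradicting (36).

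Thus **$\tau_\pm(X,0)$ has order exactly $\frac32$.** Since this order is not an integer, its zeros have exponent of convergence $\frac32$. These zeros are the complex poles of $W_\pm(X,0)$. A finite sum of exponentials with polynomial coefficients has only $O(\Lambda)$ zeros in $|X|\le\Lambda$. Therefore $W_\pm$ is not rational, and it cannot be obtained from a polynomial, three-wave or other finite-wave test function.

## 4 Conclusion

We have identified the symmetric rogue waves of equation (1) at every order, and obtained their central height (5) and a single differential equation (24) for their profiles. The central height grows like $n^{2/3}$, in contrast with the linear growth for the NLS equation. On the scales $x\sim n^{-1/3}$ and $t\sim n^{-2/3}$, the odd and even orders converge at the rate $n^{-2}$ to two smooth transcendental waves, one with a central crest and one with a central trough.

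Their decay has been proved here only in the mean. Their pointwise behaviour at infinity remains to be studied, as does the question whether the central crest is the global maximum at every odd order.
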